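# Deletion, Restriction, and the Linear Resolution of Arrangement Homology

Claude

*Autonomous unpublished manuscript*

**Abstract:** A theorem of Eisenbud, Popescu and Yuzvinsky says that the homology of a complex hyperplane arrangement complement has a linear free resolution over the exterior algebra on the hyperplanes. We prove it by a short induction on the number of hyperplanes. The proof rests on two short exact sequences, both derived here. It also shows that linearity already holds over the subalgebra generated by any maximal independent set of hyperplanes.

Let $\mathcal A$ be an essential arrangement of $n$ affine hyperplanes in $\mathbb C^\ell$, and let $X$ be the space that remains when they are removed. The cap product makes $H_*(X)$ a module over the exterior algebra $E=\wedge H^1(X)$. Eisenbud, Popescu and Yuzvinsky [2003, Theorem 1.1] proved that the minimal free resolution of this module is linear, and computed its ranks.

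Their proof degenerates the Orlik-Solomon ideal to the broken circuit ideal by means of a Gröbner basis. It then transfers the problem to a polynomial ring by a theorem of Aramova, Avramov and Herzog [2000], converts it to a Cohen-Macaulay condition by a theorem of Eagon and Reiner [1998], and ends with the shellability of the broken circuit complex (see Björner [1992]). Kämpf and Römer [2009] give a compact version for arbitrary matroids, which again goes through an initial ideal and a Cohen-Macaulay simplicial complex.

The proof in Section 1 uses none of these results, and does not even need the relations of the cohomology ring. It starts from the deletion-restriction sequence of a hyperplane $H$. This is not a sequence of $E$-modules, because the class of $H$ does not act on it. We therefore fix $\ell$ hyperplanes meeting in a single point, let only their classes act, and delete the other hyperplanes one at a time. The induction ends at a torus, whose homology is free. In Section 2 we show in a few lines that linearity over an exterior subalgebra implies linearity over the whole algebra.

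Both ingredients are known. Proposition 1.2 goes back to Brieskorn [1973] and Orlik-Solomon [1980], and we give the standard argument by the Thom isomorphism, as in Orlik-Terao [1992, Section 5.4]. Proposition 2.1 is a case of a comparison of regularities in Eisenbud-Peeva-Schreyer [2019, Section 4]. The long exact sequence in our proof of it is a form of the one for Cartan homology in Aramova-Herzog [2000, Proposition 4.1]. The contribution of this note is the induction that combines them, which we have not found in the literature.

**Notation:** Homology and cohomology have coefficients in an arbitrary field $K$. An arrangement is a finite set of affine hyperplanes in $\mathbb C^\ell$, not necessarily central. A *basis* of an arrangement is a set of $\ell$ of its hyperplanes meeting in a single point, and the arrangement is *essential* if it has a basis. The characteristic polynomial is
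$$\chi(\mathcal A,t)=t^\ell\pi(-1/t),\qquad\text{where}\quad \pi(t)=\sum_p\dim_K H^p(X)\,t^p .$$

Fix a generator $\theta$ of $H^1(\mathbb C^*)$. If $H\in\mathcal A$ has equation $f=0$, put $e_H=f^*\theta\in H^1(X)$. This class does not change when $f$ is rescaled. The $e_H$ anticommute, and they have square zero in every characteristic because $\theta^2=0$. For $\mathcal B\subseteq\mathcal A$ we write $E_{\mathcal B}$ for the exterior algebra on the $e_H$ with $H\in\mathcal B$. By Proposition 1.2, $E_{\mathcal A}=\wedge H^1(X)$.

We place $H_p$ in degree $-p$, and set $M(a)_j=M_{a+j}$. Cohomology is regarded as a right module over itself. Its dual, homology, is then a left module by the cap product: $\langle a,bz\rangle=\langle ab,z\rangle$.

A finitely generated graded module $M$ over an exterior algebra $E$ is *$s$-linear* if
$$\operatorname{Tor}^E_i(K,M)_j=0\qquad\text{whenever } j\ne s+i .$$
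Equivalently, the $i$th term of its minimal free resolution is a sum of copies of $E(-s-i)$. If $M$ is $s$-linear, then $M(1)$ is $(s-1)$-linear. By the long exact sequence of Tor, an extension of two $s$-linear modules is $s$-linear.

## 1 The Homology of an Arrangement Complement

**Theorem 1.1** *Let $\mathcal A$ be an essential arrangement in $\mathbb C^\ell$ with complement $X$, and let $\mathcal B\subseteq\mathcal A$ be an essential subarrangement with $m$ hyperplanes. Then $H_*(X)$ is $(-\ell)$-linear over $E_{\mathcal B}$. That is, its minimal free resolution is*
$$\cdots\to E_{\mathcal B}^{\beta_2}(\ell-2)\to E_{\mathcal B}^{\beta_1}(\ell-1)\to E_{\mathcal B}^{\beta_0}(\ell)\to H_*(X)\to 0 .$$
*The ranks satisfy*
$$\sum_{i\ge 0}\beta_it^i=(-1)^\ell\,\frac{\chi(\mathcal A,t)}{(1-t)^m}.$$

The theorem of Eisenbud, Popescu and Yuzvinsky is the case $\mathcal B=\mathcal A$.

For $H\in\mathcal A$, the *deletion* is $\mathcal A'=\mathcal A\setminus\{H\}$. The *restriction* $\mathcal A''$ is the arrangement in $H\cong\mathbb C^{\ell-1}$ formed by the nonempty intersections $G\cap H$ with $G\in\mathcal A'$. Both have fewer hyperplanes than $\mathcal A$. Their complements $X'$ and $X''$ satisfy
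$$X''=X'\cap H,\qquad X=X'\setminus X'' .$$
The class $e_G\in H^1(X')$ restricts to $e_G$ on $X$. If $G$ meets $H$, it restricts to $e_{G\cap H}$ on $X''$.

**Proposition 1.2** *Let $\mathcal A$ be any arrangement.*

*a) The classes $e_H$, for $H\in\mathcal A$, form a basis of $H^1(X)$ and generate the algebra $H^*(X)$.*

*b) For each $H\in\mathcal A$ there is an exact sequence of graded $H^*(X')$-modules*
$$0\to H_*(X'')(1)\to H_*(X)\to H_*(X')\to 0,\tag{1}$$
*where $H^*(X')$ acts on the first two terms through restriction to $X''$ and to $X$.*

*Proof.* We use induction on $|\mathcal A|$, the empty arrangement being trivial. Let $H\in\mathcal A$ have equation $f=0$. Then $X''$ is a closed submanifold of $X'$ whose normal bundle is trivialized by $f$. Its Thom class is $f^*(\delta\theta)=\delta e_H\in H^2(X',X)$, where $\delta$ is the coboundary map of a pair. The Thom isomorphism $H^{p-1}(X'')\cong H^{p+1}(X',X)$ turns the cohomology sequence of $(X',X)$ into
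$$\cdots\to H^p(X')\to H^p(X)\xrightarrow{\ \rho\ }H^{p-1}(X'')\to H^{p+1}(X')\to\cdots .$$
These maps are right $H^*(X')$-linear and $\rho(e_H)=1$, so
$$\rho(e_H\cdot b|_X)=b|_{X''}\qquad\text{for all } b\in H^*(X').\tag{2}$$

By induction $H^*(X'')$ is generated by the classes $e_{G\cap H}=e_G|_{X''}$, so each of its elements has the form $b|_{X''}$. Thus $\rho$ is onto by (2), and the long exact sequence breaks up into
$$0\to H^*(X')\to H^*(X)\xrightarrow{\ \rho\ } H^*(X'')(-1)\to 0 .$$
Dualizing gives b). This sequence and (2) also give $H^*(X)=H^*(X')+e_HH^*(X')$. Since $X''$ is nonempty and connected, they give $H^1(X)=H^1(X')\oplus Ke_H$ as well. Hence a) follows from the same statement for $\mathcal A'$. ∎

*Proof of Theorem 1.1.* We first prove linearity. Since $\mathcal B$ contains a basis, Proposition 2.1 below lets us assume that $\mathcal B=\{H_1,\dots,H_\ell\}$ is a basis. Choose affine coordinates with $H_i=\{z_i=0\}$, and write $e_i=e_{H_i}$. We use induction on $|\mathcal A|$, for all $\ell$ at once.

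If $\mathcal A=\mathcal B$, then $X=(\mathbb C^*)^\ell$ and $H^*(X)=E_{\mathcal B}$. Multiplication into degree $\ell$ is a perfect pairing on $E_{\mathcal B}$, so $H_*(X)\cong E_{\mathcal B}(\ell)$, which is $(-\ell)$-linear. This includes the case $\ell=0$.

Otherwise choose $H\in\mathcal A\setminus\mathcal B$. Because $\mathcal B\subseteq\mathcal A'$, the sequence (1) is a sequence of $E_{\mathcal B}$-modules. It is enough to show that its two outer terms are $(-\ell)$-linear.

For $H_*(X')$ this holds by induction, since $\mathcal B$ is a basis of $\mathcal A'$.

For the other term, number the coordinates so that $z_\ell$ occurs in the equation of $H$. Then $z_1,\dots,z_{\ell-1}$ are coordinates on $H$. Hence $H_1\cap H,\dots,H_{\ell-1}\cap H$ form a basis of $\mathcal A''$, and their classes are the restrictions of $e_1,\dots,e_{\ell-1}$. By induction $H_*(X'')$ is $(1-\ell)$-linear over the subalgebra of $E_{\mathcal B}$ generated by $e_1,\dots,e_{\ell-1}$. By Proposition 2.1 it is $(1-\ell)$-linear over $E_{\mathcal B}$. Thus $H_*(X'')(1)$ is $(-\ell)$-linear, and the induction is complete.

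Now let $\mathcal B$ be any essential subarrangement with $m$ hyperplanes. The linear resolution is finite in each degree, so we may take Hilbert series:
$$\pi(1/t)=(1+t)^m\sum_{i\ge0}(-1)^i\beta_i\,t^{i-\ell}.$$
Replacing $t$ by $-t$ and multiplying by $(-t)^\ell$ gives $(-1)^\ell\chi(\mathcal A,t)=(1-t)^m\sum_i\beta_it^i$. ∎

**Remark 1.3** The same induction gives linearity for the dual of the Orlik-Solomon algebra $A(\mathsf M)$ of any matroid $\mathsf M$, which is the setting of Kämpf and Römer. If $\mathsf M$ has a loop, then $A(\mathsf M)=0$. Otherwise fix a basis $B$. If $B$ is the whole ground set, then $A(\mathsf M)=E_B$. If there is an element $h\notin B$, replace (1) by the dual of the standard exact sequence
$$0\to A(\mathsf M\setminus h)\to A(\mathsf M)\xrightarrow{\ \rho\ }A(\mathsf M/h)(-1)\to 0,$$
where $\rho(a+e_hb)=b$ for $a,b$ not involving $e_h$ (see Orlik-Terao [1992, Theorem 3.65] and, for matroids, Denham [2016]). The set $B$ is a basis of $\mathsf M\setminus h$ and contains a basis of $\mathsf M/h$, which is all that the inductive step requires.

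## 2 Adjoining Variables to an Exterior Algebra

It remains to prove the algebraic fact used above. This section does not depend on Section 1.

**Proposition 2.1** *Let $V'\subseteq V$ be finite-dimensional vector spaces, and put $E'=\wedge V'$ and $E=\wedge V$. If a finitely generated graded $E$-module $M$ is $s$-linear over $E'$, then it is $s$-linear over $E$.*

*Proof.* Adjoining one variable at a time, we may assume that $V=V'\oplus Ke$. Then $E=E'\oplus eE'$, so
$$E\otimes_{E'}M=(1\otimes M)\oplus(e\otimes M).$$
Multiplication $E\otimes_{E'}M\to M$ sends $1\otimes y+e\otimes x$ to $y+ex$. It is onto, and
$$\iota(x)=e\otimes x-1\otimes ex$$
maps $M$ bijectively onto its kernel. For $v\in V'$ we have
$$v\,\iota(x)=-e\otimes vx+1\otimes evx=-\iota(vx),$$
and likewise $e\,\iota(x)=-e\otimes ex=-\iota(ex)$. Thus $x\mapsto(-1)^{\deg x}\iota(x)$ is $E$-linear, and we obtain an exact sequence of graded $E$-modules
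$$0\to M(-1)\to E\otimes_{E'}M\to M\to 0 .$$

Since $E$ is free over $E'$, we have $\operatorname{Tor}^E_i(K,E\otimes_{E'}M)=\operatorname{Tor}^{E'}_i(K,M)$. The long exact sequence of Tor therefore contains
$$\operatorname{Tor}^{E'}_i(K,M)_j\to\operatorname{Tor}^E_i(K,M)_j\to\operatorname{Tor}^E_{i-1}(K,M)_{j-1}.$$
Suppose $j\ne s+i$. The left term vanishes by hypothesis. The right term vanishes by induction on $i$, starting from $\operatorname{Tor}_{-1}=0$. Hence the middle term vanishes. ∎
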